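\documentclass[prl,onecolumn,aps,amsmath,amssymb]{revtex4}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\newcommand{\eop}{\hfill$\Box$\medskip}
\begin{document}

\title{Sharp Rate Law for Noise-induced Escape through a Chaotic Saddle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weak-noise escape rate, including its prefactor, for planar maps whose optimal escape route is nondegenerate and passes through a hyperbolic chaotic saddle inside the basin. We prove that the saddle is entered and left along periodic orbits. If these differ, the prefactor at noise amplitude $\sigma$ is $\sigma^{1+2D}$ times an explicit function that oscillates in $\ln\sigma$ with two frequencies, where $D$ is the Lyapunov dimension of the exit orbit. If they coincide and contract area, the power is $\sigma^3$. We also give a geometric condition under which the saddle fixes the activation energy, and maps in which it lowers this energy by an arbitrarily large factor.

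PACS numbers 05.45.-a, 05.40.-a
\end{abstract}

\maketitle

Following Kramers \cite{Kramers}, the rate of escape from a metastable state is written as an Arrhenius factor times a prefactor. The exponent is the least action of an escape path \cite{Onsager,FW}, and the prefactor counts the paths close to the optimal one. In thermal equilibrium both are well understood \cite{Hanggi}.

Without detailed balance much less is known about the prefactor. For diffusions whose optimal path runs directly from a stable point to a saddle point, it was derived formally in \cite{Maier93,Bouchet}. It has recently been proved for drifts with a smooth transverse decomposition \cite{Nectoux}. For one-dimensional maps it was calculated in \cite{Reimann,Demaeyer}. Escape over an unstable limit cycle oscillates in the logarithm of the noise strength \cite{cycling}, and transitions along heteroclinic networks have power-law probabilities \cite{Bakhtin}. On a chaotic set the quasipotential is constant \cite{Graham}. Numerical work shows that optimal paths leave a chaotic attractor along a periodic orbit \cite{Khovanov} or at a homoclinic tangency \cite{KrautGrebogi}, and that they reach a fractal basin boundary at an accessible periodic orbit \cite{Silchenko}. Kraut and Feudel \cite{KF} found numerically, for the Ikeda map, that a chaotic saddle \emph{inside} a basin lowers the activation energy. In their explanation the trajectory is lifted onto the saddle, travels on it at no cost, and is lifted again to the basin boundary. To our knowledge, neither a proof of this mechanism nor the corresponding prefactor has been given.

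Here we supply both for hyperbolic saddles. We first give a condition that forces the activation energy $\Delta\Phi$ to be that of the three-stage route. We then show that such a route enters the saddle along a periodic orbit $P$ and leaves it along a periodic orbit $Q$. When these differ, our main result is that the mean escape time obeys
\begin{equation}\label{main}
\frac1{\langle\tau\rangle}=[K+o(1)]\,\sigma^{1+2D}\,G\,e^{-\Delta\Phi/\sigma^2},
\qquad D=1+\frac{\ln|\lambda_Q|}{\ln(1/\mu_Q)} .
\end{equation}
Here $\lambda_Q$ and $\mu_Q$ are the unstable and stable multipliers of $Q$, and $G$ is a sum over all orbits in the saddle that lead from $P$ to $Q$. Finally we construct maps that satisfy all our hypotheses and show an arbitrarily strong enhancement.

We consider the process
\begin{equation}
z_{k+1}=f(z_k)+\sigma\xi_k ,\qquad z_0=A,
\end{equation}
where $f$ is a smooth diffeomorphism of the plane, $A$ is a stable fixed point, and the $\xi_k$ are independent standard Gaussian vectors. The escape time $\tau$ is the first exit time from a bounded open set $\Omega$. In the bistable situation of \cite{KF}, one can take a large disc with a small disc around the second stable state removed. A \emph{basic set} is a compact, transitive, locally maximal hyperbolic set. We assume the following throughout.

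\smallskip\noindent
(H1) The chain recurrent set of $f$ in $\bar\Omega$ is a finite disjoint union of basic sets in $\Omega$, and $A$ is the only attractor among them. One of them is a chaotic saddle $\Lambda$, that is, an infinite basic set which is neither an attractor nor a repeller. Another is a saddle fixed point $C$ with unstable multiplier $\lambda_C>1$. One branch $\Gamma(t)$, $t>0$, of $W^u(C)$, parametrized so that $f(\Gamma(t))=\Gamma(\lambda_Ct)$, meets $\partial\Omega$ finitely often and lies outside $\bar\Omega$ for large $t$.
\smallskip

Besides shadowing, expansivity and invariant manifolds \cite{KH}, we use two results on basic sets. The letter $\kappa$ denotes various positive constants.

(a) The stable set of a nonattracting basic set has zero area. Moreover, if $J$ denotes the stretching in the unstable direction, the pressure of $-\ln J$ is negative \cite{BR}. Thus the sum of $1/J$ over any $\varepsilon$-separated family of orbit segments of length $N$ in $\Lambda$ is $O(e^{-\kappa N})$, for fixed $\varepsilon$.

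(b) If $\Lambda$ does not accumulate on one of its points from both sides within the unstable manifold, then that point lies on the stable manifold of a periodic point with the same property \cite{NP}. The same holds for $f^{-1}$.

We now turn to the quasipotential. The \emph{kicks} of a path and its action are
\begin{equation}
e_k=z_k-f(z_{k-1}),\qquad S=\frac12\sum_k|e_k|^2 .
\end{equation}
Let $V(U,U')$ be the infimum of $S$ over finite paths from $U$ to $U'$. It vanishes between any two points of a basic set, by transitivity. It also vanishes from each point of $W^s(\Lambda)$ to $\Lambda$, and from $\Lambda$ to each point of $W^u(\Lambda)$. Hence
\begin{equation}
\Delta\Phi:=V(A,\Omega^c)\le V_1+V_2,\qquad V_1:=V(A,\Lambda),\quad V_2:=V(\Lambda,\Omega^c).
\end{equation}
Equality holds when two nested trapping regions can be left cheaply only across the invariant manifolds of $\Lambda$.

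\head{Theorem 1.} \emph{Let $R\subset R'\subset\Omega$ be compact, with $A\in R$, $f(R)\subset R$ and $f(R')\subset R'$. Suppose that for some $\rho>0$ the set $f(R)$ has distance at least $\rho$ from the complement of $R'$, that all points of $\partial R$ within $\rho$ of $f(R)$ lie in $W^s(\Lambda)$, and that all points of $\partial f(R')$ within $\rho$ of the complement of $R'$ lie in $W^u(\Lambda)$. If $V_1+V_2<\rho^2/2$, then $\Delta\Phi=V_1+V_2$.}

\step{Proof.} We need only consider paths from $A$ to $\Omega^c$ with all kicks below $\rho$. View the $k$th kick as the segment from $f(z_{k-1})$ to $z_k$. The first kick that leaves $R$ meets $\partial R$ in a point of $W^s(\Lambda)$. Shortening the kick to end there shows that the path has cost at least $V_1$ so far. The first kick that leaves $R'$ comes strictly later, and it meets $\partial f(R')$ in a point $\zeta\in W^u(\Lambda)$. Starting from $f^{-1}(\zeta)$ instead shortens this kick. So the path costs at least $V_2$ from that kick on.\eop

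The infimum $\Delta\Phi$ is in general attained only by broken paths. A \emph{leg} is a bi-infinite path in $\bar\Omega$ of finite action that tends to a basic set in each time direction and is not an orbit inside a basic set. A \emph{final leg} instead stops at a point outside $\Omega$. A \emph{route} is a finite string of legs. The first starts at $A$, each later one starts on the basic set where the previous one ends, and the last is final. A route can be approximated by finite paths, so its total action is at least $\Delta\Phi$. We call it \emph{optimal} if equality holds. Varying one point of an optimal route gives
\begin{equation}\label{EL}
e_k=Df(z_k)^Te_{k+1}.
\end{equation}
In particular, on each of its legs either all kicks vanish or none does.

An \emph{escape path} is a finite path whose last point is outside $\Omega$ and whose other points are in $\bar\Omega$. To control very long paths we use the truncated action $S_\delta=\frac12\sum_k(|e_k|-\delta)_+^2$.

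\head{Lemma.} \emph{Consider a sequence of escape paths whose initial points tend to $A$ and for which $S_\delta\le\Delta\Phi+o(1)$, with $\delta\to0$ along the sequence. For every small $\varepsilon>0$ there are a subsequence and an optimal route with the following properties. Suitable time shifts of the paths converge pointwise to the successive legs. Outside bounded time windows around these shifts, the kicks are below $\varepsilon$ and the paths stay within $\varepsilon$ of the corresponding basic sets.}

\step{Proof.} Extend the paths into the past by $A$. Call a time irregular if the kick, or the distance from the chain recurrent set, is at least $\varepsilon$. For some $\delta'\in(0,\varepsilon)$, a path in $\bar\Omega$ with kicks below $\delta'$ has a bounded number of irregular times. Otherwise two irregular points would come arbitrarily close, and closing the path between them would produce a new chain recurrent point in the limit. The bound on $S_\delta$ limits the number of kicks of size at least $\delta'$. So the total number of irregular times is bounded.

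Along a subsequence these times form clusters of bounded length with diverging separations, and the paths centered at each cluster converge. Between two clusters the path stays near one basic set. By Fatou's lemma the limits have total action at most $\Delta\Phi$. Their kicks therefore tend to zero, and by local maximality they converge to those basic sets. They form an optimal route.\eop

In particular, optimal routes exist. They can use the chaotic saddle only in a very specific way.

\head{Theorem 2.} \emph{If a leg of an optimal route has positive action and ends on $\Lambda$, it converges exponentially to the orbit of a periodic point $P$, and $\Lambda$ accumulates on $P$ from exactly one side within $W^u(P)$. If such a leg starts on $\Lambda$, the same holds in backward time for a periodic point $Q$ and $W^s(Q)$. In particular, the unstable multiplier $\lambda_P$ of $P$ and the stable multiplier $\mu_Q$ of $Q$ are positive.}

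\step{Proof.} Let the leg $x$ end on $\Lambda$. By shadowing, $x_k-\zeta_k\to0$ for an orbit $\zeta$ in $\Lambda$. Replace the kick $e_0$ by $(1-\nu)e_0$, with small $\nu\ge0$, and keep all other kicks. Let $v_k$ be the derivative of the new path with respect to $\nu$ at $\nu=0$. By (\ref{EL}), $e_k\cdot v_k=-|e_0|^2$ for all $k\ge0$. Since $e_k\to0$, we have $|v_k|\to\infty$, so $v_k$ enters the unstable cone field near $\Lambda$. The maps $f+e_k$ preserve and expand this cone field for large $k$. Hence, at all late times, the new paths trace out an arc of fixed length that starts at $x_k$ and is tangent to the cones.

Suppose $\Lambda$ accumulates on $\zeta_0$ from both sides within $W^u(\zeta_0)$. Iterate nearby points of $\Lambda$ on the side of the arc. At arbitrarily late times one of them has a distance from $\zeta_k$ between two fixed small constants. Its local stable manifold then meets the arc at some $\nu>0$. Switching the noise off there reaches $\Lambda$ with less action, which contradicts optimality.

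Fact (b) now gives $P$. There is accumulation from one side because $P$ has homoclinic points in $\Lambda$, so the multiplier cannot exchange the two sides. The convergence is exponential because $(P,0)$ is a hyperbolic periodic point of the map $(z_k,e_k)\mapsto(z_{k+1},e_{k+1})$ defined by (\ref{EL}). For a leg starting on $\Lambda$, fix its future, shorten one kick, and apply the same argument to $z_{k-1}=f^{-1}(z_k-e_k)$.\eop

To obtain the rate we assume that the route of \cite{KF} is the optimal one and is nondegenerate.

\smallskip\noindent
(H2) Up to time shifts, every optimal route consists of the same two legs of positive action, $x$ from $A$ to $\Lambda$ and $y$ from $\Lambda$ to $C$, followed by a noise-free orbit on $\Gamma$.

\smallskip\noindent
(H3) The Hessians of $S$ at $x$ and at $y$ are bounded below by a positive constant on $\ell^2$.
\smallskip

Then $S(x)=V_1$, $S(y)=V_2$ and $\Delta\Phi=V_1+V_2$. Let $p$ and $q$ be the periods of $P$ and $Q$, with phases chosen so that $x_{np}\to P$ and $y_{-mq}\to Q$.

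Near each of $P$ and $Q$ we take coordinates $(u,s)$ whose axes are the local unstable and stable manifolds, and in which the return map is linear on each axis. We orient them so that $u\ge0$ on $\Lambda\cap W^u_{\rm loc}(P)$ and $s\ge0$ on $\Lambda\cap W^s_{\rm loc}(Q)$. Along a long arc of $W^u(C)$ we take coordinates $(t,h)$ such that $(t,0)=\Gamma(t)$, the curve $t=0$ lies in $W^s(C)$, and the area element on $h=0$ is $dt\,dh$. We shall see that the kicks decay as
\begin{equation}\label{abc}
e_{np}(x)\sim a\lambda_P^{-n}\nabla u(P),\qquad
e_{-mq}(y)\sim-b\mu_Q^m\nabla s(Q),\qquad
e_l(y)\sim c\lambda_C^{-l}\nabla t(C),
\end{equation}
which defines constants $a,b,c>0$.

A \emph{bridge} is a nonperiodic orbit $\gamma$ in $\Lambda$ that leads from the orbit of $P$ to the orbit of $Q$. Fix a small $r>0$. We index the bridge so that $\gamma_0=(u_\gamma,0)$ near $P$, with $r\le u_\gamma<\lambda_Pr$. Its length $N_\gamma>0$ is defined by $\gamma_{N_\gamma}=(0,s_\gamma)$ near $Q$, with $\mu_Qr<s_\gamma\le r$. Its normalized stretching is
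\begin{equation}
j_\gamma=\lim_{n,m\to\infty}\lambda_P^{-n}|\lambda_Q|^{-m}\,J(\gamma_{-np}\to\gamma_{N_\gamma+mq}).
\end{equation}
Since the unstable direction is H\"older continuous, the relative error in this limit is uniform in $\gamma$, and $j_\gamma$ is comparable to $J(\gamma_0\to\gamma_{N_\gamma})$. By expansivity, distinct bridges of equal length separate between times $0$ and $N_\gamma$. Fact (a) therefore gives
\begin{equation}\label{press}
\sum_{N_\gamma=N}j_\gamma^{-1}=O(e^{-\kappa N}).
\end{equation}
Define $\alpha$ and $\beta$ by $\lambda_P^{\alpha}=\mu_Q^{-\beta}=\sigma^{-2}$, and put $G=\sum_\gamma G_\gamma$, where
\begin{equation}\label{G}
G_\gamma=\frac1{j_\gamma}\sum_{n\in\mathbb Z}\lambda_P^{\alpha-n}\exp\!\big(-au_\gamma\lambda_P^{\alpha-n}\big)
\sum_{m\in\mathbb Z}|\lambda_Q|^{\beta-m}\exp\!\big(-bs_\gamma\mu_Q^{m-\beta}\big).
\end{equation}
By (\ref{press}), $G$ is a continuous positive function of $(\alpha,\beta)$, with period one in each variable.

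\head{Theorem 3.} \emph{Assume (H1)--(H3) and let $\sigma\to0$.}

\emph{(i) If $P$ and $Q$ lie on different orbits, then (\ref{main}) holds with $K=c^{-1}(2\pi\mathcal D)^{-1/2}$, where $\mathcal D>0$ is the limit in (\ref{det}) below. The factor $G$ has no limit. The escape follows the bridge $\gamma$ with probability $G_\gamma/G+o(1)$.}

\emph{(ii) If they lie on the same orbit, choose the phases so that $P=Q$, and suppose $\lambda_P\mu_Q<1$. Then $u_*=\lim_m\lambda_P^m\,u(y_{-mp})$ exists. If $u_*\ne0$, then $u_*>0$ and}
\begin{equation}\label{single}
\frac1{\langle\tau\rangle}=[K+o(1)]\,\sigma^3e^{-\Delta\Phi/\sigma^2}\sum_{n\in\mathbb Z}\lambda_P^{\alpha-n}\exp\!\big(-au_*\lambda_P^{\alpha-n}\big).
\end{equation}
\emph{In this case the probability of following any bridge tends to zero.}

\step{Proof.} We write the rate as a sum of Laplace integrals, one for each way of crossing the saddle. Steps 1--5 prove (i), and Step 6 proves (ii).

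\step{Step 1: tubes.} A label $\omega=(\gamma,n,m,l)$ consists of a bridge and the numbers of turns spent at $P$, $Q$ and $C$. Put $N=np+N_\gamma+mq$, and let $t$ range over a compact subset of $(0,\infty)$. The \emph{reference path}, defined for $-M\le k\le N+l$, follows successively
\[
x_k,\qquad \gamma_{k-np},\qquad y_{k-N},\qquad \Gamma(\lambda_C^{k-N-l}t).
\]
It switches in the middle of the intervals $[0,np]$, $[N-mq,N]$ and $[N,N+l]$. Its $\varepsilon$-\emph{tube} consists of the paths that stay within $\varepsilon$ of it. To follow $\gamma$ means to end in such a tube, for a small fixed $\varepsilon$. In Steps 1--3, $o(1)$ refers to $\min(M,n,m,l)\to\infty$, uniformly in $\gamma$ and $t$ unless stated otherwise.

Fix the first point $z_{-M}$ near $A$ and the coordinate $t$ of the last point. In the remaining variables, the Hessian $H$ of $S$ is bounded and block tridiagonal. Along $x$ and $y$ it is uniformly positive by (H3). Along a noise-free orbit its quadratic form is $\sum|v_{k+1}-Df\,v_k|^2$, which is uniformly positive on $\Lambda$ by hyperbolicity. The same is true on a backward half-orbit in $\Gamma$. Indeed, the last variation is transverse to $\Gamma$, while all linearized orbits that decay into the past are tangent to $\Gamma$.

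To combine these bounds, take a partition $\sum_i\varphi_i(k)^2=1$ that varies on a long time scale $L$. The usual localization identity \cite{IMS} gives
\[
\langle v,Hv\rangle=\sum_i\langle\varphi_iv,H\varphi_iv\rangle+O(L^{-2})\|v\|_2^2 .
\]
On the support of each $\varphi_i$, a path in a thin tube is close to one of the paths just listed. Hence $c_0\le H\le c_0^{-1}$ throughout the tube, with $c_0>0$ independent of the label.

The series $H^{-1}=c_0\sum_j(1-c_0H)^j$ shows that the entries of $H^{-1}$ decay exponentially away from the diagonal, as is usual for band matrices \cite{Demko}. So $H^{-1}$ is uniformly bounded on $\ell^1$. The gradient of $S$ at the reference path comes only from the switches and the first point. By the contraction principle and convexity, $S$ has a unique minimizer in the tube, and its $\ell^1$ distance from the reference path is
\begin{equation}\label{l1}
O(|z_{-M}-A|)+o(1).
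\end{equation}
Let $S_\omega$ and $H_\omega$ be its action and Hessian.

The same construction applies to two shorter problems. The \emph{entry problem} leads from $A$ at time $-M$ to a level curve of $u$ near $P$ at time $np$. Its reference path is $x$, followed by the orbit that ends at $(u,0)$. The \emph{exit problem} leads from a level curve of $s$ near $Q$ at time $-mq$ to a level curve of $t$ at time $l$. Its reference path is the orbit of $(0,s)$, then $y$, then an orbit on $\Gamma$. Here $u$, $s$ and $t$ may take any values in the charts, including zero. Call the two minimal actions $\Phi_1(u)$ and $\Phi_2(s,t)$.

\step{Step 2: the action.} We claim that
\begin{align}
\Phi_1&=V_1+[a+o(1)]u\lambda_P^{-n}+O(\lambda_P^{-2n}+e^{-\kappa M}),\label{in}\\
\Phi_2&=V_2+[b+o(1)]s\mu_Q^m+[c+o(1)]t\lambda_C^{-l}+O(\mu_Q^{2m}+\lambda_C^{-2l}).\label{out}
\end{align}
By the Lagrange multiplier rule, the last kick of the entry minimizer is $\Phi_1'(u)\nabla u$. Equation (\ref{EL}) then gives
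\begin{equation}\label{mult}
e_0=\Phi_1'(u)\,[Df(z_{np-1})\cdots Df(z_0)]^T\nabla u(z_{np}).
\end{equation}
Group the factors into periods and divide each group by $\lambda_P$. The groups differ from $B=Df^p(P)/\lambda_P$ by amounts with a bounded sum, and $B$ has norm one in a suitable norm. So all partial products are bounded. By (\ref{l1}) we may evaluate them on the reference path, with error $o(1)$. On its second half we use
\begin{equation}\label{lim}
\lambda_P^{-j}\,[Df^{jp}(\lambda_P^{-j}u,0)]^T\,\nabla u(u,0)\longrightarrow\nabla u(P),
\end{equation}
uniformly in $u$. This holds because the powers of $B^T$ converge to the projection onto $\nabla u(P)$, while the left side pairs to exactly one with the coordinate vector $\partial_u$.

The remaining factors lie along $x$. Applied to $\nabla u(P)$, they converge to a vector independent of $u$. This vector is nonzero, since the late factors almost fix $\nabla u(P)$ and the early ones are invertible. The left side of (\ref{mult}) tends to $e_0(x)\ne0$. Thus $\lambda_P^n\Phi_1'(u)$ tends uniformly to a constant $a\neq0$. Transporting the limit of (\ref{mult}) forward by (\ref{EL}) gives the first relation in (\ref{abc}).

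At $u=0$ the path ends on $W^s(P)$, so $\Phi_1(0)\ge V_1$. For the upper bound put $u_j=u(x_{jp})$. Since the curve $u=0$ is invariant, $u_{j+1}=\lambda_ju_j+O(\lambda_P^{-j})$ with $\lambda_j\to\lambda_P$. Solving backward from $j=\infty$ gives $u_n=O(\lambda_P^{-n})$. Truncate $x$, move its last point onto $u=0$, and move its first point to $A$. This path has action at most $V_1+O(\lambda_P^{-2n}+e^{-\kappa M})$, which proves (\ref{in}).

For (\ref{out}) we argue in this way at both ends. At $C$ nothing changes. At $Q$ the multiplier rule reads $e_{-mq}=-\partial_s\Phi_2\nabla s$, with $e_{-mq}$ defined by (\ref{EL}). We transport this vector forward, with $\mu_QDf^q(Q)^{-1}$ in place of $B$. Solving the recursion for $s$ forward from $-\infty$ gives $s(y_{-mq})=O(\mu_Q^m)$. Finally $\Phi_2(0,0)\ge V_2$, because that path leads from $W^u(Q)$ to $W^s(C)$.

As $u$ varies, the end points of the entry minimizers form a continuous curve that converges uniformly to $W^u_{\rm loc}(P)$. It therefore crosses the local stable manifold of a point of $\Lambda$ with $u>0$. If $a$ were negative, (\ref{in}) with $M\to\infty$ would give a path to $W^s(\Lambda)$ cheaper than $V_1$. So $a>0$. The initial points of the exit minimizers similarly converge to $W^s_{\rm loc}(Q)$, which gives $b>0$. Taking $s=0$, $m\to\infty$ and $\Gamma(t)\notin\bar\Omega$ in (\ref{out}) gives $c>0$.

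We can now show that
\begin{equation}\label{action}
S_\omega=\Delta\Phi+[1+o(1)]\big(au_\gamma\lambda_P^{-n}+bs_\gamma\mu_Q^m+ct\lambda_C^{-l}\big)+O(e^{-\kappa M}),
\end{equation}
where the lower bound is uniform in $\gamma$ and the upper bound holds for each fixed $\gamma$. The gradient of $S_\omega$ with respect to $z_{-M}$ is $O(e^{-\kappa M})$, by (\ref{EL}) and the contraction near $A$. So we may take $z_{-M}=A$.

For the lower bound, discard the kicks between times $np$ and $N-mq$. At these times the minimizer has $u=u_\gamma+o(1)$ and $s=s_\gamma+o(1)$, and we apply (\ref{in}) and (\ref{out}). For the upper bound, note that $f^{N_\gamma}(W^u_{\rm loc}(P))$ crosses $W^s_{\rm loc}(Q)$ transversally at $\gamma_{N_\gamma}$. Hence the image of the curve of entry end points meets the curve of exit initial points within $o(1)$ of that point. Joining the two minimizers by a noise-free orbit gives the required path.

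\step{Step 3: the determinant.} We claim that, for $z_{-M}=A$,
\begin{equation}\label{det}
\frac{\det H_\omega}{(j_\gamma\lambda_P^n|\lambda_Q|^m\lambda_C^l)^2}\longrightarrow\mathcal D\in(0,\infty),
\end{equation}
with $\mathcal D$ independent of $\gamma$ and $t$. Since $d\ln\det H={\rm tr}(H^{-1}dH)$, the function $\ln\det H$ is Lipschitz in the $\ell^1$ norm of the path. We may thus work on the reference path, and a general first point changes the determinant by a factor $e^{O(|z_{-M}-A|)}$.

Let $L$ be a large multiple of $pq$, and pin the path at the four times $\pm L$ and $N\pm L$. Pinning a point multiplies $\det H$ by the determinant of the corresponding diagonal block of $H^{-1}$. By the exponential decay of $H^{-1}$, these four factors approach, for large $L$, constants that depend only on the orbits of $A$, $P$, $Q$ and $C$.

The pinned determinant is a product of five factors. Two belong to $x$ and $y$ on $[-L,L]$ and do not depend on the label. The other three belong to pieces within $\ell^1$ distance $O(e^{-\kappa L})+o(1)$ of noise-free orbits. For such an orbit, let $v_{k+1}=Df\,v_k+\xi_k$, starting from zero. The map from $\xi$ to $v$ has unit Jacobian. Gaussian integration then shows that the determinant of the Hessian equals the determinant of the covariance of the pinned components of the last $v$.

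For the piece at $A$, this covariance converges as $M\to\infty$ to a positive definite matrix. For the piece in $\Lambda$, the stretching is
\[
J=[1+o(1)]\,j_\gamma\lambda_P^{n-L/p}|\lambda_Q|^{m-L/q}.
\]
The unstable component of the last $v$ is $J$ times a sum of independent terms that decay exponentially from the start of the piece. The stable component is a sum of terms that decay exponentially from its end. Their variances are therefore $[c_1+o(1)]J^2$ and $c_2+o(1)$, and their covariance is $o(J)$. The positive constants $c_1$ and $c_2$ depend only on $P$ and $Q$. For the last piece only $t$ is pinned. By (\ref{lim}) at $C$, its variance is $[c_3+o(1)]\lambda_C^{2(l-L)}$, with $c_3>0$ independent of $t$.

So the logarithm of the ratio in (\ref{det}) eventually differs from a constant depending only on $L$ by an error that vanishes as $L\to\infty$. The ratio itself does not depend on $L$, and the Cauchy criterion gives (\ref{det}).

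\step{Step 4: almost all escapes lie in tubes.} Restart the process at $A$ one step after each exit, and consider its stationary version. By the renewal theorem, the probability of being outside $\Omega$ at a given time is $1/(\langle\tau\rangle+1)$.

Let $F$ be the set of $t$ for which $\Gamma(t)$ is the first point of its orbit outside $\Omega$. It is a finite union of intervals, and the sets $\lambda_C^lF$, $l\in\mathbb Z$, partition $(0,\infty)$. Only finitely many $t$ in a compact subset of $(0,\infty)$ have orbits that touch $\partial\Omega$. Let $F_+$ and $F_-$ be obtained from $F$ by adding and removing small neighborhoods of these values.

Fix a small tube radius $\varepsilon$, a much smaller $\varepsilon'$, and a large $n_0$. There is $\delta\ll\varepsilon'$ with the following property. Every escape path that starts within $\delta$ of $A$ and has $S_\delta\le\Delta\Phi+\delta$ lies within $\varepsilon'$ of a reference path with $n,m,l\ge n_0$ and $t\in F_+$. To see this, apply the Lemma and (H2) to a sequence of counterexamples. Continue the part near $\Lambda$ by the orbit of $P$ into the past and by that of $Q$ into the future. It is shadowed by an orbit in $\Lambda$, which must be a bridge. Since the paths follow $x$ and $y$ for diverging times, $n$, $m$ and $l$ diverge, a contradiction. By the Lemma we can also arrange that every escape path starting within $\delta$ of $A$ has $S_\delta>(\Delta\Phi+\delta)/2$.

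Look at the $T=\lfloor e^{\delta^2/4\sigma^2}\rfloor$ steps before the given time. Integration in polar coordinates gives
\[
\big\langle\exp[(\sigma|\xi|-\delta)_+^2/2\sigma^2]\big\rangle=1+(\sigma/\delta)^2e^{-\delta^2/2\sigma^2}.
\]
By Markov's inequality, these steps have $S_\delta\le\Delta\Phi+\delta$, except with probability at most $2e^{-(\Delta\Phi+\delta)/\sigma^2}$.

By fact (a), the points whose orbits tend to $A$ or leave $\bar\Omega$ are dense. By compactness, from any point one kick below $\delta/4$ and a bounded number of typical steps lead to within $\delta$ of $A$, directly or by a restart. This has probability at least $e^{-\delta^2/8\sigma^2}$. So the process comes within $\delta$ of $A$ in both the first and the last quarter of the window, except with a doubly exponentially small probability. Moreover, with probability tending to one no kick in the window exceeds $\delta$. The stationary probability of being within $\varepsilon'$ of $A$ therefore tends to one.

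Outside the two exponentially small events, an exit at the given time is the only exit after the early visit to $A$. The path from that visit on lies in a tube. Reference paths stay away from $A$ once they have reached $\Lambda$, so the late visit shows that this tube extends at least $M:=\lceil\ln^2\sigma\rceil$ steps before the time of $x_0$.

Up to a negligible error, $1/\langle\tau\rangle$ is thus at most the sum over labels of the following probability: the process is within $2\varepsilon'$ of $A$ at time $-M$, and then, without restarts, stays in the $\varepsilon$-tube and ends with $t\in F_+$.

The same sum with $F_-$ is a lower bound, for two reasons. First, these tubes leave $\Omega$ exactly at their last step. The legs $x$ and $y$ cannot touch $\partial\Omega$, since stopping there would save action. Second, tubes with different labels and a common final time are disjoint. Choose a positive threshold below the largest kicks of both $x$ and $y$ and different from all their kick sizes. The last kick above the threshold determines $l$, and the last one not accounted for by $y$ determines $N$. Expansivity then determines $\gamma$, $n$ and $m$.

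\step{Step 5: summation.} Given $z_{-M}$, the probability density in $t$ of a tube is an integral of $e^{-S/\sigma^2}$ over $d=2(M+N+l)-1$ variables. Its Gaussian approximation is
\begin{equation}\label{laplace}
(2\pi\sigma^2\det H_\omega)^{-1/2}\,e^{-S_\omega/\sigma^2},
\end{equation}
up to a factor $1+O(\varepsilon)$ from the area element at the last point. The Hessian varies by $O(\varepsilon)$ in norm across the tube. So the integral is always at most $e^{O(\varepsilon d)}$ times (\ref{laplace}). For small $\varepsilon$, Eqs.~(\ref{press}), (\ref{action}) and (\ref{det}) show that all labels with $N+l>M$ together contribute $O(\sigma^{-1}e^{-\kappa M})e^{-\Delta\Phi/\sigma^2}$. This is negligible, since $e^{-\kappa M}$ is smaller than every power of $\sigma$.

For the other labels, $d=O(\ln^2\sigma)$. Within Euclidean distance $\sigma^{3/4}$ of the minimizer, the cubic remainder of $S/\sigma^2$ is $O(\sigma^{1/4})$. By uniform convexity, the rest of the tube has relative weight at most $\exp[O(d)-\kappa\sigma^{-1/2}]$, and so has the Gaussian tail. Hence (\ref{laplace}) is asymptotically exact, uniformly over these labels.

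Inserting the leading terms of (\ref{action}) and (\ref{det}), we are left with
\begin{equation}\label{sum}
\frac{e^{-\Delta\Phi/\sigma^2}}{\sigma\sqrt{2\pi\mathcal D}}
\sum_{\gamma,n,m,l}\int_F
\frac{\exp[-(au_\gamma\lambda_P^{-n}+bs_\gamma\mu_Q^m+ct\lambda_C^{-l})/\sigma^2]}
{j_\gamma\lambda_P^n|\lambda_Q|^m\lambda_C^l}\,dt .
\end{equation}
The sums over $n,m,l$ can be extended to all integers with negligible relative error. Because the sets $\lambda_C^{-l}F$ partition the half-line, the sum over $l$ and the integral over $t$ give $\int_0^\infty e^{-ct/\sigma^2}dt=\sigma^2/c$. Since $\lambda_P^\alpha|\lambda_Q|^\beta=\sigma^{-2D}$, the remaining sum is $\sigma^{2D}G$. This is the expression in (\ref{main}).

It remains to remove the errors. The sum over $l$ is $O(\sigma^2)$ uniformly in $t$, so replacing $F_\pm$ by $F$ has a small relative effect. The factor $1+o(1)$ in (\ref{action}) lies between two constants close to one. Such a constant amounts to a small relative change of $\sigma$ inside the sum, which is harmless because $G$ is positive and uniformly continuous. For the lower bound on the rate we keep finitely many bridges, as (\ref{press}) allows. Letting $\sigma\to0$, then $n_0\to\infty$, $\varepsilon\to0$ and $F_\pm\to F$, proves (\ref{main}). Restricting the sum to one bridge gives the fraction $G_\gamma/G+o(1)$ of all escapes.

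Finally, $G$ is almost periodic in $\ln\sigma$, so it would be constant if it had a limit. But $\sigma^{2D}G$ is the Laplace transform, in the variable $\sigma^{-2}$, of a measure with atoms at $au_\gamma\lambda_P^{-n}+bs_\gamma\mu_Q^m$. A multiple of $\sigma^{2D}$ is the transform of a measure with a density. Uniqueness of the Laplace transform excludes this, and (i) is proved.

\step{Step 6: a single orbit.} Write $\lambda=\lambda_P$ and $\mu=\mu_Q$. The shadowing orbit in Step 4 may now be the periodic orbit itself. This adds tubes with $N=np$, whose reference path switches directly from $x$ to $y$ at time $N/2$. Steps 1, 3 and 4 apply to them, with $\lambda^n$ in place of $j_\gamma\lambda_P^n|\lambda_Q|^m$. Only their action has to be found.

Since $\lambda\mu<1$, we can choose $\vartheta<1/2$ with $\mu^{2\vartheta}<1/\lambda$. Put $m=\lfloor\vartheta n\rfloor$ and cut at time $(n-m)p$. We consider two paths. One is the minimizer in the tube. The other joins an entry minimizer with $n-m$ turns to an exit minimizer with $m$ turns, at a crossing of their curves of end points and initial points. Both paths are within $o(1)$ of the reference path in $\ell^1$.

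Their kicks in the $j$th period are $O(\lambda^{-j}+\mu^{n-j})$. For the joined path this follows from the bounded products in Step 2. For the minimizer, (\ref{EL}) is a summable perturbation of a constant recursion with multipliers $\lambda^{-1}$ and $\mu^{-1}$, with bounded data at both ends. The bound follows by solving the first component forward and the second backward.

Since the axes are invariant, the coordinates at the times $jp$ satisfy
\[
u_{j+1}=\lambda_ju_j+O(\lambda^{-j}+\mu^{n-j}),\qquad
s_{j+1}=\mu_js_j+O(\lambda^{-j}+\mu^{n-j}).
\]
Here $|\lambda_j-\lambda|+|\mu_j-\mu|$ sums to $O(e^{-\kappa L})+o(1)$ over $L\le j\le n-L$. Solving the first recursion backward gives
\[
\lambda^mu_{n-m}=[1+O(e^{-\kappa L})+o(1)]\,\lambda^Lu_{n-L}+O\big((\lambda\mu)^L+\lambda^{2m-n}\big).
\]
The same estimate along $y$, where the last error term is absent, shows that $u_*$ exists. As $u_{n-L}\to u(y_{-Lp})$, we obtain $u_{n-m}=[u_*+o(1)]\lambda^{-m}$. Solving the second recursion forward gives $s_{n-m}=O(\lambda^{m-n}+\mu^m)$.

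By the choice of $\vartheta$, the terms $s_{n-m}\mu^m$, $\mu^{2m}$ and $\lambda^{-2(n-m)}$ are all $o(\lambda^{-n})$. We apply (\ref{in}) and (\ref{out}) to the minimizer for a lower bound, and to the joined path for an upper bound. The result is
\[
S_\omega=\Delta\Phi+[au_*+o(1)]\lambda^{-n}+[c+o(1)]t\lambda_C^{-l}+O(e^{-\kappa M}).
\]
A negative $u_*$ would give escapes cheaper than $\Delta\Phi$, so $u_*>0$. Summing as in Step 5 gives (\ref{single}). The bridges add only $O(\sigma^{1+2D})=o(\sigma^3)$ to the prefactor.\eop

We still have to show that the hypotheses can be met, and that the saddle really provides a shortcut. Both follow from one family of maps.

\head{Theorem 4.} \emph{For every small $\eta>0$ there is a bistable map that satisfies (H1)--(H3) and has $\Delta\Phi\le\eta^2$. Its entry and exit orbits are distinct fixed points, with $\lambda_P=3$, $\lambda_Q=-3$ and $\mu_Q=1/5$. The multipliers of $A$ and $C$ do not depend on $\eta$, and the boundary $W^s(C)$ between the two basins has distance at least $1/2$ from $A$. For any fixed neighborhood of $Q$, the action of escapes from $A$ that avoid it stays above a positive constant as $\eta\to0$.}

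\step{Proof.} Start from $f_0(X,Y)=(-X/4,g(Y))$, where $g$ is an increasing diffeomorphism of the line. Let its only fixed points be $0$ and $6$, which are attracting, and $3$, which is repelling, all of them hyperbolic. Take $C=(0,3)$ and $\Omega=(-4,4)\times(-2,5)$, and let $\Gamma$ be the upper unstable branch of $C$. On the trapping rectangle $[-1,3]\times[-1,2]$ replace $f_0$ by the horseshoe \cite{Smale}
\begin{equation}
f(X,Y)=\begin{cases}
\big(g_\eta(X),\,(1-Y)/5\big),&X\le2/5,\\
\big(g_{1/2}(1-X),\,(4+Y)/5-\phi(X)\big),&X\ge3/5.
\end{cases}
\end{equation}
The smooth function $g_\eta$ on $[-2,2/5]$ has positive derivative, stays above $-3/4$, and equals $3X$ for $X\ge0$. Its only negative fixed point is $-\eta$, where its slope is $1/2$. The smooth function $\phi$ vanishes for $X\le11/10$ and lies in $(0,1/10)$ beyond. The middle strip is mapped to a U-shaped bend in $6/5<X<2$. The bend does not depend on $\eta$, and the part $Y\le1$ of the strip goes into $|Y|<1$. Both embeddings of the rectangle reverse orientation, so the replacement is achieved by composing $f_0$ with a diffeomorphism supported inside the rectangle \cite{Palais}.

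In the rectangle, points with $X<0$ tend to $A=(-\eta,1/6)$, and points with $X>1$ are mapped to $X<0$. The remaining recurrent points form a linear horseshoe $\Lambda$. The end points of its horizontal Cantor set are eventually mapped to $X=0$. Those of its vertical Cantor set are mapped to $Y=1$ under backward iteration. The only periodic points allowed by Theorem 2 are therefore $P=(0,1/6)$ and $Q=(3/4,1)$.

Put $R=[-1,0]\times[-1,1]$ and $R'=[-1,3]\times[-1,1]$. Conjugate $f$ by a diffeomorphism supported in $(0,1)\times(1,4)$ that moves $(1/2,3)$ to $(1/2,1+\eta)$. This does not change $f$ on $R'$, and (H1) holds.

The set $f(R)$ touches $\partial R$ only inside the edge $X=0$, which lies in $W^s(P)$. The set $f(R')$ touches $\partial R'$ only along the image of $[3/5,11/10]\times\{1\}$, and the longer segment $[0,6/5]\times\{1\}$ lies in $W^u(Q)$. So the geometric conditions of Theorem 1 hold, with $\rho$ independent of $\eta$. One kick of size $\eta$ leads from $A$ to $P$, and another leads from $(1/2,1)$ to $W^s(C)$. Hence $\Delta\Phi=V_1+V_2\le\eta^2$.

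A path with small kicks can leave $R'$ only near the contact set of $f(R')$ and $\partial R'$. The backward orbits of this set converge uniformly to $Q$, in a region where $f|_{R'}$ does not depend on $\eta$. An escape that avoids a given neighborhood of $Q$ therefore needs at least one kick of a fixed size.

Next, all optimal routes have the form required in (H2), apart from uniqueness. We have $V_1,V_2>0$, since $A$ is a sink and $\Lambda$ lies in a trapping region. A first leg that left $R'$ could be cut as in Theorem 1. Optimality would then produce an optimal leg to $\Lambda$ whose late kicks vanish, contrary to (\ref{EL}). A final leg from $\Lambda$ would cross $W^s(C)$ by a small kick ending inside $\Omega$, and stopping at the crossing would save action. Returns to a basic set visited earlier cost extra action. So the route leads from $A$ to $\Lambda$, then to $C$, and then along $\Gamma$.

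An arbitrarily small perturbation now gives uniqueness and (H3). Since $A$ and $A\cup\Lambda$ lie in trapping regions, every optimal leg of positive action has a kick of at least some size $e_*>0$. Let $\mathcal M$ be the set of points from which an optimal route makes such a kick. By the Lemma it is compact. All optimal routes through $z\in\mathcal M$ make the same next kick $e(z)$, because the past of one can be spliced to the future of another and (\ref{EL}) must still hold. For the same reason $\mathcal M$ avoids the basic sets, where one could splice in a noise-free orbit.

By the Lemma again, $\mathcal M$ is covered by finitely many small discs with centers $z_i\in\mathcal M$, away from the basic sets, with the following property for some $\delta>0$. Whenever an escape path from $A$ with $S_\delta\le\Delta\Phi+\delta$ visits the $i$th disc, its next kick $e$ satisfies $e\cdot e(z_i)>0$. Let $w=\sum_i\varphi_ie(z_i)$, where the $\varphi_i\ge0$ are smooth, are supported in the discs, and have a positive sum on $\mathcal M$. Select one optimal route. Let $\chi\ge0$ be smooth and vanish, with positive definite Hessian, exactly at the finitely many points of this route in the discs. Replace $f$ by $f-\nu\chi w$, with $\nu>0$ small. Then (H1) and the properties established above persist.

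The cost of a step changes by $\nu\chi\,w\cdot e+\frac12\nu^2\chi^2|w|^2$. Nearly optimal paths of the new map satisfy $S_\delta\le\Delta\Phi+\delta$ for the old one. Along them the change is nonnegative, and it is positive at points of $\mathcal M$ off the selected route. So $\Delta\Phi$ is unchanged. As a point and a kick determine an optimal leg, only the selected legs remain optimal, which is (H2).

The Hessian of each selected leg was nonnegative, and it gains a positive definite block at some time $k$. A null vector must vanish at $k$. Its parts before and after $k$ are then separately null vectors, and they vanish by the three-term recursion, whose off-diagonal blocks are invertible. The essential spectrum is positive because both tails are hyperbolic. This gives (H3).\eop

For these maps the power in (\ref{main}) is $3+2\ln3/\ln5\approx4.37$. The two periods of $G$ in $\ln\sigma^{-2}$ are $\ln3$ and $\ln5$, which are incommensurate.

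To conclude, we have proved that a chaotic saddle inside a basin can lower the activation energy by an arbitrarily large factor, and we have determined the resulting rate up to a relative error that vanishes with the noise. The result sharpens the picture of \cite{KF}. A successful trajectory makes $\alpha+O(1)$ turns at $P$ and $\beta+O(1)$ turns at $Q$, whereas by (\ref{press}) the length of its chaotic passage has an exponential tail that does not grow as $\sigma\to0$. For area-contracting maps $1<D<2$, so a passage that uses the chaos gives a power strictly between $3$ and $5$, while a passage along a single orbit gives $3$. The power of $\sigma$ thus distinguishes the two mechanisms. The setting also differs from those of \cite{Soskin,Silchenko}, where the chaotic set lies in the basin boundary and no second activation is needed. The oscillation in $\alpha$ is a discrete-time relative of the cycling effect \cite{cycling}, but the second frequency and the exponent $D$ come from that second activation. Our proof requires hyperbolicity, which we have not verified for the Ikeda parameters of \cite{KF}. The prefactor for saddles with homoclinic tangencies remains open.

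\end{document}
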